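\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\el}{\stackrel{\mathcal L}{=}}

\title{From the reflection principle to Ocone martingales\\
through Donsker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a continuous process issued from $0$ whose law is preserved by
the reflections at levels $0$, $a_n$ and $2a_n$, where $a_n>0$ and
$a_n\to0$. A theorem of Chaumont and Vostrikova asserts that $M$ is an Ocone
local martingale. We give a short proof which uses no stochastic calculus.
Up to a small error, $M$ is a random walk run with an independent clock. One
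inequality shows that these clocks are tight, and Donsker's theorem
concludes. With one more elementary lemma, the same proof gives the theorem
of Brossard and Leuridan, in which the levels $2a_n$ are not needed.
\end{abstract}

\section{Introduction and main results}

Ocone \cite{oc} determined the local martingales $M$ which have the same law
as $\int_0^\cdot H_s\,dM_s$ for every predictable process $H$ with values in
$\{-1,+1\}$. Other descriptions of this class can be found in \cite{dey} and
\cite{vy}. We adopt the one which serves as the definition in \cite{cv}: a
continuous process $M$ is an {\it Ocone local martingale} if, possibly on an
enlarged probability space,
\begin{equation}\label{ocone}
M=B\circ A=(B_{A_t})_{t\ge0},
\end{equation}
where $B$ is a standard Brownian motion and $A$ is a continuous
nondecreasing process, independent of $B$, with $A_0=0$.

Such a process is indeed a local martingale in its natural filtration, with
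$\langle M\rangle=A$. Given $A$, it is a martingale with bracket $A$, and
once it is stopped on leaving a bounded interval, the martingale identity
can be integrated with respect to the law of $A$. It is called
{\it divergent} if $A_\infty=\infty$ a.s. Note also that it is enough to
prove (\ref{ocone}) in law, since $(B,A)$ can then be drawn from its
conditional distribution given $B\circ A$.

Let $\C$ be the space of continuous functions
$\omega:[0,\infty)\to\mathbb R$ with $\omega_0=0$, with the topology of
locally uniform convergence. For $a\in\mathbb R$, put
\[
T_a(\omega)=\inf\{t\ge0:\omega_t=a\},\qquad
\Theta^a(\omega)_t=2\omega_{t\wedge T_a}-\omega_t,
\]
where $\inf\emptyset=\infty$. The map $\Theta^a$ is an involution of $\C$
which changes the sign of the increments after $T_a$. In particular
$\Theta^0(\omega)=-\omega$. We say that $M$ satisfies the {\it reflection
principle at level $a$} if $\Theta^a(M)\el M$. Our purpose is to give a
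simple proof of the main result of \cite{cv}.

\begin{theorem}[Chaumont and Vostrikova]\label{main1}
Let $M$ be a continuous process with $M_0=0$, and let $(a_n)_{n\ge1}$ be a
sequence of positive numbers which tends to $0$. Put $a_0=0$ and assume that
\begin{equation}\label{hyp}
\Theta^{a_n}(M)\el\Theta^{2a_n}(M)\el M\qquad\mbox{for all }n\ge0.
\end{equation}
Then $M$ is an Ocone local martingale in its natural filtration. If moreover
$T_{a_1}(M)<\infty$ a.s., then $M$ is divergent.
\end{theorem}

\begin{rem}
In \cite{cv}, (\ref{hyp}) is required for all $n\ge0$ but $a_0$ is not
defined. As observed in \cite{bl}, the level $0$ has to be included, for
otherwise $M_t=-t$ is a counterexample. Remark \ref{zero} below says exactly
what remains true without it.
\end{rem}

Brossard and Leuridan \cite{bl} found a second proof, simpler than the
original one, which also answers a question raised in \cite{cv}.

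\begin{theorem}[Brossard and Leuridan]\label{main2}
Theorem $\ref{main1}$ remains true if $(\ref{hyp})$ is replaced by
$\Theta^{a_n}(M)\el M$ for all $n\ge0$.
\end{theorem}

Both proofs first show that $M$ is a local martingale and then study its
bracket. The proof in \cite{cv} establishes a theorem for skip free
processes, with separate lemmas for the divergent and the nondivergent case.
It then applies limit theorems for semimartingales and a characterization
taken from \cite{dey}. The proof in \cite{bl} develops stability properties
of the set of stopping times at which $M$ can be reflected, and combines
them with a formula for the iterates of a product of two reflections.
Optional stopping then gives the local martingale property. This result is
applied a second time, conditionally on $\langle M\rangle$, and the
Dambis--Dubins--Schwarz theorem ends the argument.

Here we go directly to (\ref{ocone}). The reflections show that $M$ is
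uniformly close to $B^n\circ A^n$, where $B^n$ is a rescaled simple random
walk and $A^n$ is an independent clock. If this clock advances quickly then,
by independence, $B^n\circ A^n$ moves quickly with probability at least
$1/2$. The continuity of $M$ therefore forces the clocks to be tight, and
any limit point of $(B^n,A^n)$ gives (\ref{ocone}). No filtration,
martingale or quadratic variation appears in this argument, and it does not
matter whether $M$ is divergent. The tools are Donsker's theorem and the
usual criterion for relative compactness of laws on $\C$.

Several ingredients are borrowed. The discretization in space and the idea
that reflections connect all sequences of signs come from \cite{cv}. Our
Lemma \ref{words} is a pared-down form of Lemma 1 there. The unequal steps
produced by the doubling map, used only for Theorem \ref{main2}, and the
short argument for divergence come from \cite{bl}. For processes already
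known to be local martingales, Sz\'ekely and Szabados \cite{ss} related
Ocone's property to the independence of the embedded walks and their clocks.
Finally, recovering the behaviour of an independent random index from that
of the indexed sums is a classical theme for one-dimensional laws, see
\cite{gk}. What we add is the use of the tightness inequality (\ref{key}) in
place of martingale theory, and the remark that each reflection is needed
only on one explicit set of paths at a time.

Section \ref{walks} constructs the walks and the clocks. Theorem \ref{main1}
is proved in Section \ref{proof1}, and Theorem \ref{main2} in Section
\ref{proof2}.

\section{Reflections and embedded random walks}\label{walks}

\subsection{The sequence of signs}

A {\it step sequence} is a bounded sequence $d=(d_k)_{k\ge1}$ of positive
numbers which does not tend to $0$. Its {\it mesh} is $|d|=\sup_kd_k$. Only
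constant sequences are needed for Theorem \ref{main1}. For $\omega\in\C$,
set $\tau_0=0$ and
\[
\tau_k=\inf\{t\ge\tau_{k-1}:|\omega_t-\omega_{\tau_{k-1}}|=d_k\},
\qquad k\ge1,
\]
with $\tau_k=\infty$ if $\tau_{k-1}=\infty$. Since $\omega$ is continuous,
these times increase strictly as long as they are finite, and they tend to
infinity. When $\tau_k<\infty$, let $\ep_k\in\{-1,+1\}$ be the sign of
$\omega_{\tau_k}-\omega_{\tau_{k-1}}$.

A {\it word} is a finite, possibly empty, sequence of signs. We write $uv$
for the concatenation of two words, and $\bar v$ for the word obtained by
changing all the signs of $v$. To a word $u$ of length $m$ corresponds the
set of paths
\[
E_u=\{\tau_m<\infty,\ (\ep_1,\dots,\ep_m)=u\}.
\]

\begin{definition}\label{adm}
A step sequence is admissible for $M$ if for every $m\ge0$ there are a word
$u^m$ of length $m$ and a level $c_m$ such that
\[
\Theta^{c_m}(M)\el M\qquad\mbox{and}\qquad
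T_{c_m}=\tau_m\ \mbox{ on }E_{u^m}.
\]
\end{definition}

We evaluate $\tau=(\tau_k)$ and $\ep=(\ep_k)$ on the path of $M$. When
$\tau_k=\infty$ we put $\ep_k=\xi_k$, where the $\xi_k$ are independent
symmetric signs, independent of $M$.

\begin{proposition}\label{signs}
If $d$ is admissible for $M$, then $\ep$ is a sequence of independent
symmetric signs, and it is independent of $\tau$.
\end{proposition}

The combinatorial part of the proof is the following lemma.

\begin{lemma}\label{words}
For each $m\ge0$, let $u^m$ be any word of length $m$. Then any two words of
equal length are joined by a finite chain of moves of the form
$u^mv\leftrightarrow u^m\bar v$.
\end{lemma}

\begin{proof}
This is trivial for length $0$. Assume it for length $\ell$, and take a word
of length $\ell+1$. Some chain of moves turns its first $\ell$ letters into
$u^\ell$. The moves with the same values of $m$ apply to the whole word, and
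turn it into $u^\ell$ followed by a sign. The two words of this form are
joined by the move with $m=\ell$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{signs}$]
On $E_{u^m}$, the map $\Theta^{c_m}$ changes the sign of the increments
after $\tau_m$. So it keeps all the times $\tau_k$ and the first $m$ signs
of the path, and it changes the later signs. For every word $v$ and every
measurable set $\Gamma$, this involution therefore exchanges the two sets
\[
E_{u^mv}\cap\{\tau\in\Gamma\}\qquad\mbox{and}\qquad
E_{u^m\bar v}\cap\{\tau\in\Gamma\}.
\]
It preserves the law of $M$, so these sets have the same probability. By
Lemma \ref{words}, $\p(M\in E_u,\,\tau\in\Gamma)$ is the same for all words
$u$ of a given length $\ell$. The corresponding $2^\ell$ sets $E_u$
partition $\{\tau_\ell<\infty\}$, hence
\[
\p(M\in E_u\,|\,\tau)=2^{-\ell}\qquad\mbox{a.s. on }\{\tau_\ell<\infty\}.
\]
Thus, given $\tau$, the signs $\ep_k$ for which $\tau_k<\infty$ are
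independent and symmetric. The other signs are the $\xi_k$, which are
independent of $M$, so the same holds for the whole sequence.
\end{proof}

\subsection{The walk and its clock}

We call the numbers $s_k=d_1^2+\dots+d_k^2$, $k\ge0$, the {\it nodes} of
$d$. They tend to infinity, with gaps at most $|d|^2$. Define two continuous
processes by linear interpolation between the values
\[
B^d_{s_k}=d_1\ep_1+\dots+d_k\ep_k\quad(k\ge0),\qquad\quad
A^d_{\tau_k}=s_k\quad(\tau_k<\infty).
\]
If there is a last finite $\tau_k$, then $A^d$ stays constant after it. The
process $B^d$ is a function of $\ep$, and the nondecreasing process $A^d$ is
a function of $\tau$. So they are {\it independent} when $d$ is admissible.
On $[\tau_k,\tau_{k+1})$, both $M$ and $B^d\circ A^d$ stay within $d_{k+1}$
of $M_{\tau_k}$, whence
\begin{equation}\label{close}
\sup_{t\ge0}\big|M_t-(B^d\circ A^d)_t\big|\le2|d|.
\end{equation}

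We shall use two classical facts. The first is the invariance principle: if
the signs are independent and symmetric, then
\begin{equation}\label{donsker}
\mbox{$B^d$ converges in law in $\C$ to Brownian motion as $|d|\to0$.}
\end{equation}
For constant step sequences, this is Donsker's theorem for the simple random
walk \cite[Section 2.4]{ks}. In general it is Prokhorov's version for
triangular arrays \cite{pr}, Lindeberg's condition being trivial here.

For the second, let
\[
w_{t,\delta}(\omega)=
\sup\{|\omega_q-\omega_p|:0\le p\le q\le t,\ q-p\le\delta\}.
\]
A sequence $(X^n)$ of random elements of $\C$ is tight, or equivalently
relatively compact in law, if and only if
\begin{equation}\label{tight}
\lim_{\delta\to0}\,\limsup_{n\to\infty}\,\p(w_{t,\delta}(X^n)>\eta)=0
\qquad\mbox{for all }t,\eta>0,
\end{equation}
see again \cite[Section 2.4]{ks}.

\section{Proof of Theorem \ref{main1}}\label{proof1}

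\begin{proposition}\label{limit}
If $M$ has admissible step sequences of arbitrarily small mesh, then $M$ is
an Ocone local martingale. If moreover $T_a(M)<\infty$ a.s.\ for some $a>0$,
then $M$ is divergent.
\end{proposition}

\begin{proof}
Take admissible sequences $d^n$ with $|d^n|\to0$, and let $B^n$ and $A^n$ be
the corresponding walks and clocks. By (\ref{close}), the processes
$X^n=B^n\circ A^n$ converge uniformly to $M$, so they satisfy (\ref{tight}).
We show that the clocks satisfy it too.

Fix $\eta>0$. A standard normal variable $N$ has $\p(|N|>1/2)>1/2$. Moreover,
the walk $B^n$ restarted at a node is a walk of the same kind, with mesh at
most $|d^n|$ (for constant steps, it is a copy of $B^n$). Hence, by
(\ref{donsker}), for all large $n$ we have $|d^n|\le\eta$ and
\begin{equation}\label{move}
\p\big(|B^n_{s+\eta^2}-B^n_s|>\eta/2\big)\ge1/2
\qquad\mbox{for every node $s$ of $d^n$.}
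\end{equation}
Fix such an $n$, take any $t,\delta>0$ and write $w=w_{t,\delta}$. Let
$\alpha\in\C$ be nondecreasing, with $w(\alpha)>2\eta^2$. Then $\alpha$ maps
some subinterval of $[0,t]$ of length at most $\delta$ onto an interval of
length greater than $2\eta^2$. The latter contains $[s,s+\eta^2]$ for some
node $s$, so (\ref{move}) gives $\p(w(B^n\circ\alpha)>\eta/2)\ge1/2$. Since
$A^n$ is independent of $B^n$, integrating in $\alpha$ yields
\begin{equation}\label{key}
\p\big(w_{t,\delta}(A^n)>2\eta^2\big)\le
2\,\p\big(w_{t,\delta}(X^n)>\eta/2\big).
\end{equation}
Therefore $(A^n)$ is tight.

Along a subsequence, $A^n$ converges in law to a continuous nondecreasing
process $A$. By (\ref{donsker}) and independence, $(B^n,A^n)$ then converges
in law to $(B,A)$, where $B$ is a Brownian motion independent of $A$.
Composition is continuous for locally uniform convergence, so $X^n$
converges in law to $B\circ A$ along this subsequence. Hence
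$M\el B\circ A$, which is the first assertion.

Finally, for all $a,L>0$,
\[
\p(T_a(M)=\infty)\ge\p(A_\infty\le L)\,\p\Big(\max_{s\le L}B_s<a\Big),
\]
and the last factor is positive. If the left-hand side vanishes, then
$A_\infty=\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main1}$]
By Proposition \ref{limit}, it suffices to check that for each $n\ge1$ the
constant sequence $d_k=a_n$ is admissible. For $m=0$, take the empty word
and $c_0=0$. For $m\ge1$, write $m=2j+i$ with $j\ge0$ and $i\in\{1,2\}$. Let
$u^m$ consist of $j$ minus signs followed by $j+i$ plus signs. A path in
$E_{u^m}$ reaches the level $c_m=ia_n$ for the first time at $\tau_m$, and
$\Theta^{c_m}(M)\el M$ by (\ref{hyp}).
\end{proof}

\begin{rem}\label{zero}
Suppose that (\ref{hyp}) holds only for $n\ge1$. For $\omega\in\C$, put
$D=\inf\{t:\omega_t>0\}$ and $\omega'_t=\omega_t{\bf 1}_{\{t\ge D\}}$. The
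map $\omega\mapsto\omega'$ sends $\C$ into $\C$ and commutes with $\Theta^a$
for $a>0$, so $M'$ also satisfies (\ref{hyp}) for $n\ge1$. Since
$T_{a_n}\to D$, the processes $\Theta^{a_n}(M')$ converge pointwise to
$-M'$. Hence $-M'\el M'$, and Theorem \ref{main1} applies to $M'$. As
Brownian motion takes positive values immediately, $M$ itself is an Ocone
local martingale if and only if $M=M'$ a.s.
\end{rem}

\section{Proof of Theorem \ref{main2}}\label{proof2}

The sequence $(a_n)_{n\ge1}$ contains pairs of distinct terms which are
arbitrarily small. So Theorem \ref{main2} follows from Proposition
\ref{limit} and the next lemma. The construction is that of
\cite[Section 3]{bl}, with a change in the first step which lets it work for
any two positive levels.

\begin{lemma}\label{two}
Let $0<a<b$. If $M$ satisfies the reflection principle at levels $0$, $a$
and $b$, then it has an admissible step sequence of mesh at most $b$.
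\end{lemma}

\begin{proof}
Since $\Theta^{-c}=\Theta^0\Theta^c\Theta^0$, the reflection principle also
holds at levels $-a$ and $-b$. Choose $h\in\{a,b\}$ such that
$y=(a+h)/(b+h)$ is not a dyadic rational. This is possible: the two
candidates are $r=(a+b)/(2b)$ and $2-1/r$, and if both were dyadic then $r$
would be an integer power of $2$, whereas $1/2<r<1$.

Denote by $\{z\}$ the fractional part of $z$. Set $x_0=0$ and, for $k\ge1$,
\[
x_k=-h+(b+h)\{2^{k-1}y\},\qquad d_k=|x_k-x_{k-1}|,\qquad
c_k=2x_{k-1}-x_k.
\]
All the points $x_k$ lie in $I=(-h,b)$. We have $x_1=a$ and $c_1=-a$. For
$k\ge2$, the point $c_k$ is an endpoint of $I$, because
$2\{z\}-\{2z\}$ equals $0$ or $1$. So for every $k\ge1$, the open interval
$J_k$ with endpoints $x_k$ and $c_k$ is contained in $I$, and has centre
$x_{k-1}$ and radius $d_k\in(0,b]$.

For $k\ge2$, it follows that $d_k$ is the distance from $x_{k-1}$ to the
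boundary of $I$. As $|x_k-c_k|=2d_k$, we get
$d_{k+1}=\min(2d_k,\,b+h-2d_k)$. Small steps are thus doubled, so $d_k$ does
not tend to $0$ and $d$ is a step sequence.

For $m=0$, take the empty word and $c_0=0$. For $m\ge1$, let $u^m$ be the
word formed by the signs of the increments of $(x_0,\dots,x_{m-1},c_m)$. A
path in $E_{u^m}$ stays in $J_k$ during $[\tau_{k-1},\tau_k)$ for
$1\le k\le m$, and is at $c_m$ at time $\tau_m$. Since
$c_m\notin J_1\cup\dots\cup J_m$, we have $T_{c_m}=\tau_m$ on $E_{u^m}$.
Finally $c_m\in\{-a,-b,b\}$, so $d$ is admissible.
\end{proof}

\end{document}
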